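\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\BGL}{B\!\GL}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
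\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tC}{\widetilde C}
\newcommand{\tD}{\widetilde D}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Finiteness of quantum operations]{Finiteness of the quantum operations
for $B\mathrm{GL}_N$ via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Fernandez Herrero proved that, in characteristic $0$, the
Fourier--Mukai functors behind the $K$-theoretic Gromov--Witten invariants of
$B\mathrm{GL}_N$ preserve perfect complexes. We give a short proof that needs no
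stability condition for sheaves, no $\Theta$-stratification and no good moduli
space. Splitting types of bundles on $\bP^1$ reduce the cohomology to that of a
quasi-compact open substack, and a Quot scheme then shows that it is finitely
generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $K$-theoretic Gromov--Witten invariant is the index of a complex on a stack of
maps from curves. For a projective target this stack is proper, so the index
exists. For the target $\BGL_N$ the stack is usually not even quasi-compact, and
the existence of the index is a theorem.

That theorem is due to Halpern-Leistner and Fernandez Herrero \cite{HLFH}. Their
stack $\cM=\Mbar_{g,n,p}(\BGL_N,d)$, recalled in Definition~\ref{D:gieseker},
classifies certain vector bundles on semistable curves with $n$ negative and $p$
positive markings. It carries line bundles $\cL_\lev$ and $\cL_\rk$, and morphisms
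\[
(\BGL_N)^n\xleftarrow{\ \ev_-\ }\cM
\xrightarrow{\ f=c\times\ev_+\ }\Mbar_{g,n+p}\times(\BGL_N)^p .
\]
The purpose of this paper is to give a simpler proof of their main result
\cite[Thm.~A]{HLFH}. We include the twist by $\cL_\rk$ and the base change
property obtained in \cite[Sect.~4.2]{HLFH}.

\begin{introthm}[= Theorem~\ref{T:main}]\label{T:A}
Work over a Noetherian $\bQ$-scheme $S$. For all integers $a>0$ and $b$, and all
$V\in\Perf((\BGL_N)^n)$, the complex
\[
Rf_*\bigl(\cL_\lev^a\otimes\cL_\rk^b\otimes\ev_-^*V\bigr)
\]
is perfect, compatibly with flat base change. In particular, the functor
$\Omega^a_{g,n,p}(N,d)=Rf_*(\cL_\lev^a\otimes\ev_-^*(-))$ preserves perfect
complexes.
\end{introthm}

\subsection*{Structural results}
The essential case is that $S=\Spec\bQ$ and $V$ is a representation. Let $\cE$ be
the resulting vector bundle $\cL_\lev^a\otimes\cL_\rk^b\otimes\ev_-^*V$. Over a
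small smooth affine chart $B$ of the target of $f$, the universal stable curve
has a finite map to $\bP^1_B$. Pushing bundles forward gives a morphism $\rho$
from $\cM_B$ to the stack of vector bundles on $\bP^1$. We order the splitting
types $\lambda$ of such bundles lexicographically. Their preimages exhaust
$\cM_B$ by a chain of quasi-compact opens $\cM_{\le\lambda}$.

\begin{introthm}[= Propositions~\ref{P:truncation} and \ref{P:finite}]\label{T:B}
\leavevmode
\begin{enumerate}
\item The restriction $R\Gamma(\cM_{\le\lambda},\cE)\to
R\Gamma(\cM_{<\lambda},\cE)$ is an isomorphism for all but finitely many
$\lambda$.
\item For every $\lambda$ and every vector bundle $\cF$ on $\cM_B$, the image of
$H^*(\cM_B,\cF)\to H^*(\cM_{\le\lambda},\cF)$ is a finitely generated
$\cO(B)$-module.
\end{enumerate}
\end{introthm}

By (1), the map in (2) is an isomorphism when $\cF=\cE$ and $\lambda$ is large.
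Theorem~\ref{T:A} follows, since $B$ is regular.

Part (1) holds because almost every $\lambda$ has a large gap
$\lambda_k-\lambda_{k+1}$. Scaling the first $k$ summands then acts with negative
weights on the relevant local cohomology. Part (2) holds because the inclusion
$\cM_{\le\lambda}\subset\cM_B$ factors through a stack with finitely generated
cohomology, built from a Quot scheme. Here it matters that we use the universal
\emph{subsheaf}. Unlike the universal quotient, it is pure at every point, so
there is no unstable locus to remove.

\subsection*{Comparison with earlier work}

\subsubsection*{The original proof}
The only other proof of Theorem~\ref{T:A} that we know is the one in \cite{HLFH}.
It introduces a numerical invariant for marked sheaves, proves its monotonicity
with affine Grassmannians \cite{HLFHJ}, and proves Harder--Narasimhan boundedness.
This gives a $\Theta$-stratification, whose centers have proper good moduli
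spaces by the existence and semistable reduction theorems of \cite{AHH}. The
stratification is then lifted to $\cM$, the new centers are stratified again, and
a weight estimate on the centers (admissibility) is fed into non-abelian
localization \cite{HL}.

Theorem~\ref{T:B} replaces all of these steps. The stratification and the moduli
spaces of \cite[Thm.~B]{HLFH} have independent interest. We neither use nor
reprove them, and the same goes for the admissibility estimate, which is phrased
in terms of them.

\subsubsection*{Ideas taken from other sources}
No result of \cite{HLFH} is assumed, but we keep one of its geometric ideas:
Gieseker bundles with a given pushforward are stable maps to a Grassmannian.
Section~\ref{S:gieseker} is a condensed version of that argument
\cite[Sect.~3.2--3.4]{HLFH}, which has antecedents in \cite{NS,Sch,Ka}. We
identify the two moduli problems directly, so that no valuative criterion or
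boundedness argument is needed. The description of positive markings by
extensions is also from \cite{HLFH}. A finite map to $\bP^1$ appears there too,
following \cite{HLFHJ}, in the proof of monotonicity.

Killing local cohomology by weights is Teleman's method, and
Lemmas~\ref{L:criterion} and \ref{L:weights} are variants of
\cite[Prop.~2.6]{Te}. The method was applied to finiteness of the index by
Teleman--Woodward \cite{TW} for a smooth curve, and by Frenkel--Teleman--Tolland
\cite{FTT} for $N=1$. Drinfeld--Gaitsgory \cite{DG} used large gaps between slopes
to produce contracting actions in their work on $D$-modules. Quot schemes of
subsheaves were used to approximate the stack of bundles on a smooth curve in
\cite{BGL}, and to compute Verlinde numbers in \cite{MO}. We have not seen them
used as in Theorem~\ref{T:B}(2).

\subsection*{Notation}
We fix $g,n,p\ge0$ with $2g-2+n+p>0$, as well as $N\ge1$ and $d\in\bZ$. Put
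$\chi_0=d+N(1-g)$. We work over $\bQ$ until Section~\ref{S:proof}. The symbol
$H^*$ denotes the direct sum of all cohomology groups. On a marked curve $C$, we
write $D$ for the divisor of positive markings, and $\omega_C^{\log}$ for the
dualizing sheaf twisted by all the markings.

The group $\Gm$ acts on sections by $(t\cdot s)(x)=t\cdot s(t^{-1}x)$. Thus linear
functions on a representation of weight $w$ have weight $-w$. A representation is
\emph{negative} if all its weights are $<0$. For a $\Gm$-scheme $X$, we let $X^+$
be the set of points $x$ for which $\lim_{t\to0}t\cdot x$ exists in $X$.

\section{Marked sheaves and bundles on the projective line}

In this section we show that a stack of marked sheaves is affine over the stack
of bundles on $\bP^1$. We then give a criterion for removing one splitting type
without changing cohomology.

\subsection{Marked sheaves over a chart}

\begin{defn}[Charts]
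A \emph{chart} is a connected affine scheme $B$, \'etale over $\Mbar_{g,n+p}$,
together with a finite $B$-morphism $q\colon C\to\bP^1_B$ from the corresponding
stable curve.
\end{defn}

Charts cover $\Mbar_{g,n+p}$. Indeed, residue fields are infinite, so on a given
fiber a high power of $\omega^{\log}_C$ has two sections without a common zero.
They extend to nearby fibers and define $q$, which is finite by ampleness.

Fix a chart. The algebra $\cA=q_*\cO_C$ is $B$-flat with torsion-free fibers, so
it is a vector bundle on $\bP^1_B$. Put $r=N\deg q$. Let $\Bun$ be the smooth
$\bQ$-stack of vector bundles on $\bP^1$ of rank $r$ and Euler characteristic
$\chi_0$.

\begin{defn}[Marked sheaves]
Let $\cP$ be the stack over $B$ whose $T$-points are the extensions of sheaves on
$C_T$
\begin{equation}\label{E:extension}
0\to K\to F\to\cO_{D_T}^{\oplus N}\to0
\qquad\text{with } q_*K\in\Bun(T).
\end{equation}
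\end{defn}

Note that $q_*K$ is a vector bundle exactly when $K$ is finitely presented and
$T$-flat with pure one-dimensional fibers. Such a $K$ is locally free along the
smooth locus of $C_T\to T$.

\begin{lemma}\label{L:affine}
For fixed $K$, the extensions \eqref{E:extension} are classified by the sections
$\xi$ of $(K(D)|_D)^{\oplus N}$, viewed as a vector bundle on $T$. The morphism
$\cP\to\Bun$ given by $q_*K$ is affine and of finite type.
\end{lemma}

\begin{proof}
The resolution $\cO(-D)\to\cO$ of $\cO_D$ gives $\mathcal Hom(\cO_D,K)=0$ and
$\mathcal Ext^1(\cO_D,K)=K(D)|_D$, which proves the first claim.

So a lift of $\cV\in\Bun(T)$ to $\cP$ is a triple $(\beta,\theta,\xi)$. Here
$\beta$ is a point of the affine scheme $B$, the map
$\theta\colon\cA_\beta\otimes\cV\to\cV$ is a module structure, and $\xi$ is a point
of a vector bundle. Homomorphisms between two families of vector bundles on
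$\bP^1$ form an affine scheme of finite type over the base, and the module axioms
are closed conditions.
\end{proof}

\subsection{Splitting types}

By Grothendieck's theorem, the points of $\Bun$ are the bundles
$\cO(\lambda)=\bigoplus_i\cO(\lambda_i)$ with $\lambda_1\ge\dots\ge\lambda_r$ and
$\sum_i(\lambda_i+1)=\chi_0$. In the lexicographic order, each $\lambda$ has
finitely many predecessors. The splitting type is upper semicontinuous, so we
obtain quasi-compact open substacks $\Bun_{<\lambda}\subset\Bun_{\le\lambda}$. The
reduced complement of the first in the second is $BG_\lambda$, where
$G_\lambda=\Aut\cO(\lambda)$. Its codimension is the dimension of
\[
H=H^1(\bP^1,\mathcal End\,\cO(\lambda))
=\bigoplus_{i>j}H^1(\bP^1,\cO(\lambda_i-\lambda_j)).
\]

We regard $H$ as an affine space. Using the usual monomial \v Cech cocycles, write
$h\in H$ as a strictly lower triangular matrix. Let $\cV_h$ be obtained by
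regluing $\cO(\lambda)$ over the two standard opens of $\bP^1$ by $1+h$. An
element $\tau$ of the diagonal torus of $G_\lambda$ defines an isomorphism
$\cV_h\to\cV_{\tau h\tau^{-1}}$, so this family is torus-equivariant. Every orbit
has $0$ in its closure, and hence
\begin{equation}\label{E:contract}
\text{the only torus-invariant open neighborhood of $0$ in $H$ is $H$.}
\end{equation}

The resulting morphism $H\to\Bun$ is smooth at $0$, where its Kodaira--Spencer map
is bijective. By \eqref{E:contract}, it is smooth everywhere and lands in
$\Bun_{\le\lambda}$. The preimage of $BG_\lambda$ is smooth, zero-dimensional and
torus-invariant, so it is the reduced point $0$.

\begin{notn}[The cocharacter of a gap]\label{N:gap}
Suppose that $\lambda_k>\lambda_{k+1}$. Write $\cO(\lambda)=\cV'\oplus\cV''$, where
$\cV'$ consists of the first $k$ summands. Let $\gamma\colon\Gm\to G_\lambda$ act
with weight $1$ on $\cV'$ and weight $0$ on $\cV''$. The weight decomposition of
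$H$ under $\gamma$ is $H=H_0\oplus H_{-1}$, so $H^+=H_0$. For $h\in H_0$ the gluing
matrix is block diagonal. Thus $\cV_h=\cV'_h\oplus\cV''_h$, with summands of
weights $1$ and $0$.
\end{notn}

\begin{lemma}\label{L:criterion}
Let $\cG\in D^b_{\mathrm{qc}}(\Bun_{\le\lambda})$. Suppose that the local
cohomology $H^*_{H_0}(H,\cG|_H)$ is negative for $\gamma$. Then
$R\Gamma(\Bun_{\le\lambda},\cG)\to R\Gamma(\Bun_{<\lambda},\cG)$ is an isomorphism.
\end{lemma}

\begin{proof}
The origin is cut out in $H_0$ by linear functions of weight $0$. Hence
$R\Gamma_{\{0\}}(H,\cG|_H)$ is computed by a finite \v Cech complex of
localizations of $R\Gamma_{H_0}(H,\cG|_H)$ at functions of weight $0$. It follows
that $H^*_{\{0\}}(H,\cG|_H)$ is negative.

It is enough to show that $R\Gamma$ kills each local cohomology sheaf
$\mathcal H^i_{BG_\lambda}(\cG)$. Filter this quasi-coherent sheaf by the subsheaves
annihilated by the powers of the ideal of $BG_\lambda$. The filtration is
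exhaustive, and its successive quotients are representations $W$ of $G_\lambda$.
By flat pullback to $H$, each $W$ is a $\Gm$-subquotient of
$H^i_{\{0\}}(H,\cG|_H)$, so it is negative. Cohomology on the quasi-compact and
quasi-separated stack $\Bun_{\le\lambda}$ commutes with filtered colimits. So it
remains to see that $H^*(G_\lambda,W)=0$.

We have $G_\lambda=U\rtimes(\Aut\cV'\times\Aut\cV'')$, where $U=\Hom(\cV'',\cV')$ is
a vector group of weight $1$. The cohomology $H^*(U,W)$ is a subquotient of
$\bigwedge^*U^\vee\otimes W$, which is negative. Thus
$H^*(U\rtimes\gamma(\Gm),W)=H^*(U,W)^{\Gm}=0$. The subgroup $U\rtimes\gamma(\Gm)$
is normal in $G_\lambda$, so the Hochschild--Serre spectral sequence finishes the
proof.
\end{proof}

\section{Gieseker bundles}\label{S:gieseker}

In this section we recall the stack $\cM$ and prove the two facts about it that
we need: it is smooth, and over a chart it is locally projective over $\cP$.

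\subsection{The moduli stack}

Let $\tC$ be a family of prestable marked curves of genus $g$, with divisor $\tD$
of positive markings. We use the following standard properties of its
stabilization $\varphi\colon\tC\to C$ (see \cite{Kn,BM}). It commutes with base
change and maps $\tD$ isomorphically to $D$. On a geometric fiber, we have
$R\varphi_*\cO=\cO$, and $\varphi$ is an isomorphism away from the trees of
rational curves that it contracts. These trees contain all the smooth rational
components with at most two special points (nodes or markings).

We call $\tC$ \emph{semistable} if no smooth rational component of a geometric
fiber has just one special point. This is equivalent to $\varphi$ being
log-crepant, that is, $\omega^{\log}_{\tC}=\varphi^*\omega^{\log}_C$. In this case
the contracted trees are chains, and their components have exactly two special
points. We say that a sheaf $E$ is \emph{$\varphi$-generated} if
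$\varphi^*\varphi_*E\to E$ is surjective.

\begin{defn}[Pure Gieseker bundles, \cite{HLFH}]\label{D:gieseker}
The stack $\cM$ classifies semistable curves $\pi\colon\tC\to T$ with $n$ negative
and $p$ positive markings, together with a vector bundle $E$ of rank $N$ and
degree $d+pN$. On each geometric fiber we require that
\begin{enumerate}
\item $E$ is $\varphi$-generated and $\det E$ is $\varphi$-ample;
\item $K=\varphi_*(E(-\tD))$ is pure of dimension $1$.
\end{enumerate}
The morphism $c$ records the stable curve $\bar\pi\colon C\to T$, and $\ev_\pm$
restrict $E$ to the markings. We set
\[
\cL_\lev=\det R\pi_*(E\oplus E\otimes\omega_{\tC})^\vee,\qquad
\cL_\rk=\det R\bar\pi_*(K\otimes\omega_C^{\log})\otimes\det R\bar\pi_*(K)^\vee .
\]
\end{defn}

In \cite{HLFH} the data include a log-crepant contraction onto a stable curve.
Such a contraction is the stabilization, so this is the same stack.

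\begin{lemma}\label{L:pushforward}
Let $\tC\to T$ be a prestable marked curve over a Noetherian scheme, and let $E$
be a vector bundle that is $\varphi$-generated on the fiber over $t\in T$.
\begin{enumerate}
\item Over a neighborhood of $t$, the sheaves $E$ and $E(-\tD)$ have vanishing
$R^1\varphi_*$, their direct images are $T$-flat and commute with base change, and
$E$ is $\varphi$-generated.
\item If $T$ is a geometric point and $\Sigma$ is a contracted component, then
$\varphi_*E\to\varphi_*(E|_\Sigma)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $T$ be a geometric point. Let $Z$ be one of $\emptyset$, $\tD$, $\Sigma$,
with ideal $I_Z$. In each case $\cO_C\to\varphi_*\cO_Z$ is surjective, so
$R^1\varphi_*I_Z=0$. Locally over $C$, the sheaf $I_Z\otimes E$ is a quotient of a
sum of copies of $I_Z$. Since $R^2\varphi_*=0$, we get
$R^1\varphi_*(I_Z\otimes E)=0$. This proves (2), as well as the vanishing in (1)
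on the fiber over $t$.

In general, the top direct image $R^1\varphi_*$ commutes with base change, so it
vanishes over a neighborhood of $t$ by Nakayama's lemma. Over an affine open of
$C$, a \v Cech complex of $E$ or of $E(-\tD)$ is then a bounded complex of $T$-flat
modules that is exact in positive degrees. Its $H^0$ is therefore flat and
commutes with base change. Finally, $\varphi^*\varphi_*E\to E$ is now surjective on
the fiber over $t$, and hence on nearby fibers.
\end{proof}

Semistability and relative ampleness are open conditions, and so is purity in a
flat family. By Lemma~\ref{L:pushforward}, $\cM$ is thus open in the stack of all
prestable marked curves with a vector bundle. Deformations of such pairs are
unobstructed, so \emph{$\cM$ is smooth over $\bQ$}.

\begin{lemma}\label{L:tails}
Let $E$ be a vector bundle on a prestable marked curve $\tC$ over an algebraically
closed field, with $\varphi_*(E(-\tD))$ pure of dimension $1$. Let $\Sigma$ be a
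contracted component that contains only one node and no positive marking. Then
$\deg E|_\Sigma\le0$. In particular, for a pure Gieseker bundle, $\varphi$ is an
isomorphism near the negative markings.
\end{lemma}

\begin{proof}
Let $x$ be the node. We have $\chi(E|_\Sigma(-x))=\deg E|_\Sigma$. If this is
positive, then $E|_\Sigma$ has a nonzero section vanishing at $x$. Its extension by
zero is a section of $\varphi_*(E(-\tD))$ supported at a point, contradicting
purity. For the last claim, apply this to the last component of a chain contracted
to a negative marking.
\end{proof}

\subsection{Projectivity over the stack of marked sheaves}

We map a chart $B$ to $\Mbar_{g,n+p}\times(\BGL_N)^p$ using trivial bundles. These
morphisms form a smooth cover. The base change $\cM_B$ is smooth over $\bQ$, and it
classifies pure Gieseker bundles over $C$ with a framing
$E|_{\tD}\cong\cO_{\tD}^{\oplus N}$. By Lemma~\ref{L:pushforward} and
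Riemann--Roch, the sequence
\[
0\to\varphi_*(E(-\tD))\to\varphi_*E\to\cO_D^{\oplus N}\to0
\]
defines a morphism $\Phi\colon\cM_B\to\cP$.

We use the existence theorem for Kontsevich spaces in the following form
\cite[Sect.~2.4--2.5]{AO}. For a closed subscheme of a projective space over a
Noetherian scheme $T$, the stable maps to its fibers with given genus, degree and
number of markings form a proper algebraic stack over $T$, whose coarse moduli
space is projective over $T$.

\begin{prop}\label{P:projective}
Let $T\to\cP$ be a morphism from an affine scheme of finite type. Then
$T\times_\cP\cM_B$ is a projective $T$-scheme.
\end{prop}

\begin{proof}
Let \eqref{E:extension} be the given extension, and let $\Gr\to C_T$ be the
Grassmannian of rank $N$ locally free quotients of $F$. For $\ell\gg0$, the
determinant of the universal quotient twisted by $q^*\cO(\ell)$ embeds $\Gr$ in a
projective space over $T$. The quotient $F\to\cO_D^{\oplus N}$ lifts each positive
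marking to a section $\tau_i\colon T\to\Gr$.

Let $\cK_0$ be the stack of $(n+p)$-pointed stable maps $u\colon\tC\to\Gr$ of genus
$g$ and degree $d+pN+\ell\deg q$. Let $\cK$ classify such maps together with an
isomorphism between the stabilization of $\tC$ and the marked curve $C$, subject to
two closed conditions: $u$ lifts $\varphi\colon\tC\to C$, and $u$ sends the positive
markings to the $\tau_i$. The diagonal of $\Mbar_{g,n+p}$ is finite, so
$\cK\to\cK_0$ is finite.

Concretely, a point of $\cK$ is a prestable curve $\tC$ with stabilization $C$, and
a locally free quotient $\varphi^*F\to E$ of rank $N$ and degree $d+pN$. Along $\tD$
this quotient is the given one, which frames $E$. Stability says that $E$ has
positive degree on every smooth rational component with at most two special points.

\smallskip\noindent\textit{Step 1: $\cK\cong T\times_\cP\cM_B$.}
By adjunction, the right side is the full substack of $\cK$ where $(\tC,E)$ is a
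pure Gieseker bundle and $F\to\varphi_*E$ is an isomorphism. We show that every
family in $\cK$ has these properties.

As a quotient of $\varphi^*F$, the bundle $E$ is $\varphi$-generated. So
$K_1=\varphi_*(E(-\tD))$ is flat, commutes with base change, and has Euler
characteristic $\chi(E(-\tD))=\chi_0$. The map $F\to\varphi_*E$ respects the
surjections onto $\cO_D^{\oplus N}$, and so induces $\alpha\colon K\to K_1$.

On a geometric fiber, $q_*\alpha$ is a generically surjective map between sheaves
of rank $r$, and its source is torsion-free. It is therefore injective. It is then
bijective, because the Euler characteristics agree. Since $K_1$ is flat, $\alpha$ is
an isomorphism. Hence $F\cong\varphi_*E$, and $K_1$ has pure fibers.

By Lemma~\ref{L:tails} and stability, no smooth rational component has just one
special point. So $\tC$ is semistable, and stability now says that $\det E$ is
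$\varphi$-ample.

\smallskip\noindent\textit{Step 2: geometric points of $\cK$ have no nontrivial
automorphisms.}
An automorphism commutes with $\varphi$. So it is the identity on the components
that are not contracted, and it preserves each component $\Sigma$ of each contracted
chain. We have $E|_\Sigma\cong\bigoplus\cO(a_i)$ with all $a_i\ge0$ and some
$a_i>0$. Thus for distinct points $x,y\in\Sigma$, some section of $E|_\Sigma$
vanishes at $x$ but not at $y$. It comes from $F$ by
Lemma~\ref{L:pushforward}(2), so $u(x)\neq u(y)$. The automorphism commutes with
$u$, so it is the identity on $\Sigma$.

\smallskip
In characteristic $0$, Step 2 shows that $\cK$ is an algebraic space. It is proper
and quasi-finite, hence finite, over the coarse space of $\cK_0$. So it is a
projective $T$-scheme.
\end{proof}

\begin{notn}
Let $\rho\colon\cM_B\to\cP\to\Bun$ be the composition. It is schematic, separated
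and of finite type. We write $\cM_{\le\lambda}$ and $\cM_{<\lambda}$ for the
preimages of $\Bun_{\le\lambda}$ and $\Bun_{<\lambda}$. These stacks are
quasi-compact and quasi-separated.
\end{notn}

\section{Finiteness of the quantum operations}

In this section we prove the two parts of Theorem~\ref{T:B} and deduce
Theorem~\ref{T:A}.

\subsection{Weights of local cohomology}

The following lemma combines the decomposition of \cite{BB} with the weight count
of \cite[Sect.~2]{Te}. We include a proof. It uses Sumihiro's theorem
\cite[Thm.~1]{Su}: a normal quasi-projective variety with an action of a connected
linear algebraic group has an equivariant immersion into the projective space of a
representation.

\begin{lemma}\label{L:weights}
Let $X\to Y$ be an equivariant projective morphism of $\Gm$-schemes of finite type
over $\bQ$, with $X$ smooth and $Y$ affine. Then $X^+$ is closed, and it is the
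preimage of $Y^+$. If $\cE$ is an equivariant vector bundle on $X$ whose fiber at
every fixed point is negative, then $H^*_{X^+}(X,\cE)$ is negative.
\end{lemma}

\begin{proof}
The set $Y^+$ is the zero locus of the functions of positive weight, and $X^+$ is
its preimage by properness. For the last claim we may extend scalars to
$\overline\bQ$ and assume that $X$ is connected.

\smallskip\noindent\textit{Case 1: $X=\Spec A$.}
Let $I$ be the ideal generated by the functions of positive weight. We first check
that $A/I$ is smooth. Homomorphisms $A/I\to R$ are the same as graded homomorphisms
$A\to R[s]$, where $s$ has weight $-1$. Given a square-zero extension $R'\to R$, such
a map lifts to a ring homomorphism $A\to R'[s]$, since $A$ is smooth. The other
graded components of the lift take values in the square-zero ideal, so its
weight-preserving component is again a ring homomorphism. This is the required
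graded lift.

Thus $\cN=(I/I^2)^\vee$ is a vector bundle on $X^+=\Spec A/I$. The filtration of
$H^*_{X^+}(X,\cE)$ by order of pole has as its quotients the $A/I$-modules
\[
\cE|_{X^+}\otimes\det\cN\otimes\Sym^j\cN,\qquad j\ge0 .
\]
At a fixed point $\cN$ is negative, by the definition of $I$. So each of these
modules has negative restriction to the fixed locus. The ring $A/I$ has weights
$\le0$, and its elements of negative weight form the ideal of the fixed locus. Hence
the top weight space of a finitely generated graded $A/I$-module injects into its
restriction to the fixed locus. The modules above are therefore negative.

\smallskip\noindent\textit{Case 2: general $X$.}
Choose an equivariant closed immersion $X\subset\bP(W)\times Y$, where $\bP(W)$ is
the space of lines in a representation $W=\bigoplus W_w$. The closed sets
$Z_w=X^+\cap(\bP(W_{\ge w})\times Y)$ form a finite filtration of $X^+$. By the long
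exact sequences of local cohomology, it is enough to treat the cohomology with
supports in each $Z_w\setminus Z_{w+1}$.

This set is covered by the invariant affine opens $\{\ell\ne0\}\subset X$, where
$\ell$ runs through a basis of $(W_w)^\vee$. Let $U$ be an intersection of some of
these opens. The limit of a point $[v]\in\bP(W)$ is the line spanned by the lowest
weight component of $v$. So a point of $U$ has a limit in $U$ exactly when it lies
in $Z_w$. In other words, $U^+=U\cap(Z_w\setminus Z_{w+1})$. The claim follows from
Case~1, excision and the \v Cech spectral sequence.
\end{proof}

\subsection{Reduction to a quasi-compact open substack}

\begin{prop}\label{P:truncation}
Let $\cE=\cL_\lev^a\otimes\cL_\rk^b\otimes\ev_-^*V$, where $a>0$ and $V$ is a
finite-dimensional representation of $\GL_N^n$. For all but finitely many $\lambda$,
the restriction $R\Gamma(\cM_{\le\lambda},\cE)\to R\Gamma(\cM_{<\lambda},\cE)$ is an
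isomorphism.
\end{prop}

\begin{proof}
The sum of the $\lambda_i$ is fixed, so only finitely many $\lambda$ have all their
gaps below a given bound. We may therefore assume that some gap
$\delta=\lambda_k-\lambda_{k+1}$ is as large as we like in terms of $B,q,a,b,V$. We
use Notation~\ref{N:gap}, and set
\[
X=H\times_{\Bun}\cM_B,\qquad Y=H\times_{\Bun}\cP .
\]
The morphism $H\to\Bun$ factors through $[H/\Gm]$. So $\Gm$ acts on $X$ and $Y$ by
transport of structure along $\gamma(t)\colon\cV_h\to\cV_{t\cdot h}$, and $\cE|_X$ is
equivariant. The scheme $Y$ is affine of finite type by Lemma~\ref{L:affine}, and
$X\to Y$ is projective by Proposition~\ref{P:projective}. Moreover $X$ is smooth,
because it is smooth over $\cM_B$.

\smallskip\noindent\textit{Step 1: $X^+$ is the preimage of $H_0$.}
It suffices to prove this for $Y^+$, which certainly maps into $H^+=H_0$.
Conversely, let $(h,\beta,\theta,\xi)$ be a geometric point of $Y$ with $h\in H_0$, in
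the notation of Lemma~\ref{L:affine}.

Fix $m_0$, depending only on the chart, such that $\cA(m_0)$ is globally generated.
Assume that $\delta>m_0$. Then $\Hom(\cV'_h(-m_0),\cV''_h)$ vanishes for $h=0$. By
semicontinuity it vanishes for all $h\in H_0$, since each torus orbit has $0$ in its
closure. As $\cA$ is a quotient of a sum of copies of $\cO(-m_0)$, the block
$\cA_\beta\otimes\cV'_h\to\cV''_h$ of $\theta$ is zero. The other three blocks have
weight $0$ or $1$. So the orbit of $(h,\beta,\theta)$ extends over $\bA^1$, and its
limit is a sheaf $K_0$ on which $\Gm$ acts with weights $0$ and $1$.

Over this $\bA^1$, the extension classes form an equivariant vector bundle. Like
every equivariant bundle on $\bA^1$, it is the product of $\bA^1$ with its fiber at
$0$. That fiber is $(K_0(D)|_D)^{\oplus N}$, whose weights are $\ge0$. So $\xi$ has a
limit as well.

\smallskip\noindent\textit{Step 2: $\cE$ is negative at the fixed points of $X$.}
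A geometric fixed point lies over some $h\in H_0$. It gives a framed pure Gieseker
bundle $(\tC,E)$ with an action of $\Gm$ that is trivial on $C$ and on the framing.
The sheaf $K=\varphi_*(E(-\tD))$ splits as $K'\oplus K''$ with weights $1$ and $0$,
and $q_*K'=\cV'_h$. Hence
\begin{equation}\label{E:chi}
r\chi(K')-k\chi_0=\sum_{i\le k<j}(\lambda_i-\lambda_j)\ge\delta,
\qquad\text{so}\qquad \chi(K')\ge\delta/r-|\chi_0| .
\end{equation}

The weight of $\cL_\rk$ is $\mu=\chi(K'\otimes\omega_C^{\log})-\chi(K')$. This is the
leading coefficient of the Hilbert polynomial of $K'\subset K$ with respect to
$\omega_C^{\log}$. Therefore $0\le\mu\le N(2g-2+n+p)$.

By Lemma~\ref{L:tails}, $\varphi$ is an isomorphism near the negative markings. So the
fibers of $E$ there have weights in $\{0,1\}$. Such cocharacters of $\GL_N^n$ fall into
finitely many conjugacy classes. Thus the weights of $\ev_-^*V$ are at most a constant
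$w_V$ that depends only on $V$.

The same lemma and log-crepancy give
$\omega_{\tC}=\varphi^*(\omega_C(D))(-\tD)$. By Lemma~\ref{L:pushforward}, it follows
that $R\Gamma(E\otimes\omega_{\tC})=R\Gamma(K\otimes\omega_C(D))$. Also,
$R\Gamma(E)$ differs from $R\Gamma(K)$ by the framing, which has weight $0$. So the
weight of $\cL_\lev$ is
\[
-\chi(K')-\chi(K'\otimes\omega_C(D))\ \le\ -2\chi(K')-\mu+nN .
\]
Here we used that $K'$ has rank at most $N$ at each of the $n$ negative markings.

Altogether, the weights of $\cE$ at the fixed point are at most
\[
-2a\,\chi(K')+anN+|b|\,N(2g-2+n+p)+w_V .
\]
By \eqref{E:chi}, this is negative once $\delta$ exceeds a constant that is
independent of $\lambda$ and of the fixed point.

\smallskip
Now put $\cG=R\rho_*\cE$. By flat base change and Step~1, we have
$H^*_{H_0}(H,\cG|_H)=H^*_{X^+}(X,\cE)$. This is negative by Step~2 and
Lemma~\ref{L:weights}. Lemma~\ref{L:criterion} gives the result.
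\end{proof}

\subsection{Factoring through a Quot scheme}

\begin{prop}\label{P:finite}
For every $\lambda$ and every vector bundle $\cF$ on $\cM_B$, the image of
$H^*(\cM_B,\cF)\to H^*(\cM_{\le\lambda},\cF)$ is a finitely generated $\cO(B)$-module.
\end{prop}

\begin{proof}
We factor the inclusion as $\cM_{\le\lambda}\to\mathcal Z\to\cM_B$, for a stack
$\mathcal Z$ such that $H^*(\mathcal Z,\cF)$ is finitely generated. This suffices,
since $\cO(B)$ is Noetherian.

\smallskip\noindent\textit{Step 1: the stack $\mathcal Z$.}
Put $m=\lambda_1$ and $e=r(m+2)-\chi_0$. Let $J$ be the sheaf on $C$ corresponding to
the $\cA$-module $\mathcal Hom(\cA,\cO(m))$. Let $Q$ be the Quot scheme of subsheaves
$K\subset J^{\oplus e}$ with flat quotient such that $q_*K$ has rank $r$ and Euler
characteristic $\chi_0$. It is projective over $B$.

The universal $q_*K$ is flat over $Q$, and its fibers are subsheaves of vector bundles
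on $\bP^1$. So it is a vector bundle. Let $\bV\to Q$ be the vector bundle of extension
classes from Lemma~\ref{L:affine}. The group $\GL_e$ acts on $\bV$, and we have a
morphism $[\bV/\GL_e]\to\cP$. Set
\[
Z=\bV\times_\cP\cM_B,\qquad \mathcal Z=[Z/\GL_e].
\]
Thus a $T$-point of $\mathcal Z$ is a $T$-point of $\cM_B$, together with a rank $e$
vector bundle $W$ on $T$ and a fiberwise injective map $K\to W\otimes J$.

\smallskip\noindent\textit{Step 2: a section over $\cM_{\le\lambda}$.}
Consider a $T$-point of $\cM_{\le\lambda}$, and let $\cV=q_*K$. On each fiber,
$\cV^\vee(m)$ is a sum of line bundles of degree $\ge0$. So it is globally generated,
with $h^0=e$ and $h^1=0$. Let $W$ be the dual of its pushforward to $T$. Dualizing the
evaluation map gives a subbundle $\iota\colon\cV\to W\otimes\cO(m)$. The $\cA$-linear map
\[
\cV\to W\otimes\mathcal Hom(\cA,\cO(m)),\qquad v\mapsto\bigl(s\mapsto\iota(sv)\bigr),
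\]
is fiberwise injective, as one sees by taking $s=1$. It is the required map
$K\to W\otimes J$, and its construction commutes with base change in $T$.

\smallskip\noindent\textit{Step 3: finiteness.}
The center $\Gm\subset\GL_e$ acts trivially on $Q$, and with weight $1$ on $K$ and on
the fibers of $\bV$. Since $\GL_e$ is linearly reductive,
\[
H^*(\mathcal Z,\cF)=H^*(Z,\cF)^{\GL_e}\subset H^*(Z,\cF)^{\Gm}.
\]
By Proposition~\ref{P:projective}, $Z\to\bV$ is a proper morphism of schemes. So the
higher direct images of $\cF$ on $\bV$ are coherent, and only finitely many are nonzero.
View them as finitely generated graded modules over the $\cO_Q$-algebra
$\Sym\bV^\vee$. This algebra is generated in weight $-1$, so their weight $0$ parts are
coherent on $Q$. As $Q$ is projective over $B$, the Leray spectral sequence shows that
$H^*(Z,\cF)^{\Gm}$ is finitely generated.
\end{proof}

\subsection{Proof of the main theorem}\label{S:proof}

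We now base change all stacks to a Noetherian $\bQ$-scheme $S$. We take $Rf_*$ to be
the derived pushforward of sheaves of modules. The complex below has quasi-coherent
cohomology, so it is also the value of the right adjoint of $f^*$ on
$D_{\mathrm{qc}}$.

\begin{thm}\label{T:main}
For all integers $a>0$ and $b$, and all $V\in\Perf((\BGL_N)^n)$, the complex
$Rf_*(\cL_\lev^a\otimes\cL_\rk^b\otimes\ev_-^*V)$ on $\Mbar_{g,n+p}\times(\BGL_N)^p$ is
perfect, compatibly with flat base change.
\end{thm}

\begin{proof}
We may assume that $S=\Spec R$. By isotypic decomposition, $V$ is a finite direct sum
of complexes $V_i\otimes_\bQ M_i$. Here $V_i$ is an irreducible representation of
$\GL_N^n$ over $\bQ$, and $M_i$ is a perfect complex of $R$-modules. The assertion is
stable under shifts, cones and direct summands in $V$. So we may assume that $V$ is a
representation defined over $\bQ$. Let $\cE$ be as in Proposition~\ref{P:truncation},
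and let $B$ be a chart over $\bQ$.

Let $T$ be an affine scheme that is flat over $B$. The stack $\cM_T=\cM_B\times_BT$ is
the increasing union of the opens $\cM_{\le\lambda}\times_BT$. Flat base change for the
quasi-compact and quasi-separated stacks $\cM_{\le\lambda}$ gives
\[
R\Gamma(\cM_T,\cE)=R\varprojlim_\lambda\,
\bigl(R\Gamma(\cM_{\le\lambda},\cE)\otimes_{\cO(B)}\cO(T)\bigr).
\]
By Proposition~\ref{P:truncation}, this tower is constant from some $\lambda$ on, and
this $\lambda$ does not depend on $T$. Putting $M=R\Gamma(\cM_{\le\lambda},\cE)$, we get
\begin{equation}\label{E:basechange}
R\Gamma(\cM_T,\cE)\cong M\otimes_{\cO(B)}\cO(T),
\end{equation}
functorially in $T$.

For $T=B$, this says that $H^*(\cM_B,\cE)\to H^*(\cM_{\le\lambda},\cE)$ is bijective. By
Proposition~\ref{P:finite}, the total cohomology of $M$ is then finitely generated. The
ring $\cO(B)$ is regular, so $M$ is perfect.

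Finally, $B\times_\bQ S$ is flat over $B$. Applying \eqref{E:basechange} to affine
schemes $T$ flat over $B\times_\bQ S$ shows that the restriction of $Rf_*\cE$ to
$B\times_\bQ S$ is the pullback of $M$, and that this persists after flat base change.
The schemes $B\times_\bQ S$ form a smooth cover of the target of $f$, so the theorem
follows.
\end{proof}

\end{document}
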